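\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}(G)}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\liet}{\mathfrak{t}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}

\begin{document}

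\title[Very stable Higgs bundles and Borel reductions]{Very stable regular $G$-Higgs bundles via Borel reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gonz\'alez's theorem that, for a connected semisimple complex group $G$, a $G$-Higgs bundle of Borel type is very stable exactly when its multiplicity coweights are minuscule. One implication follows from Hartogs' theorem and the other from maximising a ratio over the positive roots. The proof has no induction and no case analysis.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple complex group with Lie algebra $\lieg$, and let $C$ be a smooth projective complex curve of genus at least two. Following Hitchin \cite{Hit}, a $G$-Higgs bundle $(E,\varphi)$ on $C$ is a principal $G$-bundle $E$ equipped with a field $\varphi\in H^0(C,E(\lieg)\otimes K_C)$. The group $\C^\times$ acts on the moduli space $\M$ of polystable $G$-Higgs bundles by rescaling $\varphi$. Hausel and Hitchin \cite{HH}, generalising a notion of Drinfeld and Laumon \cite{Lau}, call a smooth fixed point $\mathcal E$ \textit{very stable} if it is the only nilpotent point of its \textit{upward flow}
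$$W^+_{\mathcal E}:=\{x\in\M:\lim_{\lambda\to0}\lambda x=\mathcal E\}.$$
In that case $W^+_{\mathcal E}$ is a closed Lagrangian subvariety, which makes it a useful test object for mirror symmetry.

We are concerned with the fixed points of \textit{Borel type}. For these the structure group reduces to a maximal torus, and $\varphi$ is a sum of nonzero sections $\delta_1,\dots,\delta_r$ of line bundles, one for each simple root. Their zeros are recorded by the dominant coweights
$$\mu_c:=\sum_{i=1}^r\ord_c(\delta_i)\,\omega_i^\vee,\qquad c\in C.$$
Hausel and Hitchin found the very stable points of this kind for $\mathrm{GL}_n(\C)$ \cite[Theorem 4.16]{HH} and conjectured one half of the general answer \cite[Conjecture 8.2]{HH}. The full answer is due to Gonz\'alez \cite[Theorem 5.9]{Gon}, and our purpose is to give a simpler proof of it.

\begin{theorem*}[Theorem \ref{main}]
A smooth fixed point of Borel type is very stable if and only if $\mu_c$ is minuscule for every $c\in C$.
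\end{theorem*}

The proof in \cite{Gon}, like its model in \cite{HH}, compares the upward flows of different fixed points by Hecke transformations. It describes the upward flows through Bia\l ynicki-Birula theory and deformation theory, and shows that suitable transformations preserve stability and simplicity. Sufficiency is then proved for adjoint groups by an induction that starts from the Hitchin section. Necessity uses a curve in the affine Grassmannian attached to a root, which is chosen separately in each Dynkin type. The parabolic generalisation \cite{Gon2} follows the same strategy. In rank two, Engleman \cite{Eng} has also derived the criterion from Wilkin's classification of gradient flow lines.

For sufficiency we argue differently. A nilpotent Higgs field that is generically regular determines a reduction to a Borel subgroup. In a family specialising to $\mathcal E$, these reductions can degenerate at a point $c$. The degeneration is measured by a sum $\nu$ of simple coroots, and Hartogs' theorem shows that $\mu_c-\nu$ is dominant. So nothing degenerates when the $\mu_c$ are minuscule. It follows that a nilpotent $\C^\times$-orbit which starts at $\mathcal E$ also ends at $\mathcal E$, and such an orbit is a point.

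For necessity we keep the idea of a Hecke transformation along a root $\alpha$, but we perform only one and do not need its limit at infinity. The root is given by a uniform rule: it maximises $(\alpha(\mu_c)-1)/\hgt(\alpha)$. Neither implication uses a result of \cite{Gon} or \cite{HH}. In particular, the description of upward flows is not needed.

Some of the ingredients are borrowed. The Borel reduction of a generically regular nilpotent field is a standard tool for the global nilpotent cone \cite[Section 2.10]{BD}, and for vector bundles it is used in \cite{GZ} to compute limits at infinity. The element $\nu$ is the \textit{defect} from Drinfeld's compactification of the moduli of Borel reductions \cite{BG}, which Skirvin \cite{Ski} applied to the global nilpotent cone of $\SL_2$. Lemma \ref{limits} is the usual contraction by a cocharacter, as in \cite[Section 3.3]{Gon}. Our contributions are the use of the defect to prove very stability and the rule for choosing $\alpha$.

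Section \ref{secmoduli} fixes notation and states the general facts on which we rely. Section \ref{secborel} treats Borel reductions in families, and Section \ref{sechecke} constructs the Hecke transformation. The classification is deduced in Section \ref{secclass}.

\section{The moduli space and its $\C^\times$-action}\label{secmoduli}

\subsection{Definitions and standard properties}

The points of the quasiprojective variety $\M$ are the isomorphism classes of polystable $G$-Higgs bundles. As in \cite{Gon}, a \textbf{smooth point} is one that is stable and simple, where simple means that the automorphism group is the centre $Z(G)$. Such points are nonsingular in $\M$ \cite[Proposition 3.18]{GGM}. We use two standard properties of the construction of $\M$ (see \cite[Section 9]{Sim} or \cite{Sch}).

\begin{enumerate}
\item[(M1)] In an algebraic family of $G$-Higgs bundles, the stable members form an open subset of the base, and their classes define a morphism from this subset to $\M$.
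\item[(M2)] Every smooth point has an \'etale neighbourhood $S\to\M$ induced by a family of stable $G$-Higgs bundles over $S$.
\end{enumerate}

Property (M2) holds because $\M$ is a GIT quotient of a scheme carrying a family, and near a smooth point the quotient map is a principal bundle by Luna's slice theorem \cite{Lun}.

\begin{definition}
A $G$-Higgs bundle is \textbf{nilpotent} if its Higgs field is nilpotent at every point of $C$. A smooth fixed point $\mathcal E$ is \textbf{very stable} if $W^+_{\mathcal E}$ contains no nilpotent point other than $\mathcal E$.
\end{definition}

\begin{lemma}\label{noloops}
If $\lambda x$ tends to the same smooth point $\mathcal E$ as $\lambda\to0$ and as $\lambda\to\infty$, then $x=\mathcal E$.
\end{lemma}

\begin{proof}
By Sumihiro's theorem \cite{Sum}, a normal variety with a $\C^\times$-action is covered by invariant affine open subsets. Choose such a neighbourhood of $\mathcal E$ in the nonsingular locus of $\M$. The orbit map of $x$ extends to a morphism from $\mathbb P^1$ to this affine variety, so it is constant.
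\end{proof}

\subsection{Fixed points of Borel type}

Choose opposite Borel subgroups $B=TN$ and $B^-=TN^-$, where $T$ is a maximal torus and $N,N^-$ are the unipotent radicals. Let $\Delta^+$ be the set of positive roots. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $X_i\in\lieg_{\alpha_i}$ root vectors, and $\omega_i^\vee$ the fundamental coweights. The height $\hgt$ of roots defines a grading $\lieg=\bigoplus_j\lieg_j$ with
$$\lieg_0=\liet,\qquad \lieg_1=\bigoplus_i\C X_i,\qquad \lieg_{\ge1}=\lien.$$
The sum of the positive coroots is a cocharacter $\xi$ of $T$, and $\Ad_{\xi(s)}$ multiplies $\lieg_j$ by $s^{2j}$.

A dominant coweight $\mu$ of $\lieg$ is \textbf{minuscule} if there is no nonzero sum $\nu$ of positive coroots such that $\mu-\nu$ is dominant. This includes $\mu=0$.

We recall three facts from \cite[Section 5]{Kos}. The regular nilpotent elements form one $G$-orbit, which is open in the nilpotent cone of $\lieg$. An element of $\lien$ is regular exactly when its coefficients along all the $X_i$ are nonzero. Each regular nilpotent element lies in a unique Borel subalgebra.

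Taking this subalgebra is therefore an equivariant morphism from the regular nilpotent orbit to $G/B$. Moreover, an element of $G$ centralising a regular $X\in\lien$ lies in $B$, and every simple root is trivial on its $T$-component. Thus
\begin{equation}\label{centraliser}
C_G(X)\subseteq Z(G)N\qquad\text{for regular }X\in\lien.
\end{equation}

\begin{definition}
Let $H\subseteq G$ be a subgroup preserving a subspace $V\subseteq\lieg$. A \textbf{reduction of $(E,\varphi)$ to $(H,V)$} is a reduction $E_H$ of $E$ to $H$ such that $\varphi$ is a section of $E_H(V)\otimes K_C$.

A point of $\M$ is of \textbf{Borel type} if it has a reduction $E_T$ to $(T,\lieg_1)$ for which no component $\delta_i\in H^0(C,E_T(\lieg_{\alpha_i})\otimes K_C)$ of $\varphi$ vanishes identically. Its \textbf{multiplicity coweight} $\mu_c$ at $c\in C$ is defined by $\alpha_i(\mu_c)=\ord_c\delta_i$.
\end{definition}

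For any reduction $E_T$ to $(T,\lieg_1)$, the element $\xi(s)$ is an automorphism of $E_T$ and gives $(E,\varphi)\simeq(E,s^2\varphi)$. In particular, points of Borel type are fixed.

\begin{remark}
Every point of Borel type is stable and simple, so the classification does not depend on how the word smooth is understood. Indeed, the automorphism group of a polystable Higgs bundle is reductive \cite{GGM}. By \eqref{centraliser}, applied at general points of $C$, its elements of finite order lie in $Z(G)$. It therefore contains no nontrivial torus, so it is finite and equal to $Z(G)$. On the other hand, a strictly polystable Higgs bundle reduces to a proper Levi subgroup, whose centre provides infinitely many automorphisms.
\end{remark}

\subsection{Limits of the action}

Suppose that $(E,\varphi)$ is given a reduction to $(B,\lien)$ or to $(B^-,\lieg_{\le1})$. Projecting the transition functions to $T$ and the Higgs field to $\lieg_1$ yields a Higgs bundle with a reduction to $(T,\lieg_1)$, the \textbf{associated graded} $\Gr(E,\varphi)$. This construction works in families, and the automorphisms $\xi(s)$ show that
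\begin{equation}\label{scaling}
\Gr(E,\lambda\varphi)\simeq\Gr(E,\varphi)\qquad\text{for all }\lambda\in\C^\times.
\end{equation}

\begin{lemma}\label{limits}
Suppose that $\Gr(E,\varphi)$ is stable. Then $(E,\varphi)$ is stable, and $(E,\lambda\varphi)$ tends to $\Gr(E,\varphi)$ as $\lambda\to0$ in the case of $(B^-,\lieg_{\le1})$, and as $\lambda\to\infty$ in the case of $(B,\lien)$.
\end{lemma}

\begin{proof}
Let $g_{ab}$ and $\varphi_a$ be the transition functions and local Higgs fields of the reduction on a trivialising cover. For $s\in\C^\times$, the data
$$\xi(s)^{-1}g_{ab}\,\xi(s),\qquad s^2\Ad_{\xi(s)^{-1}}\varphi_a$$
define a Higgs bundle isomorphic to $(E,s^2\varphi)$. A root subgroup of height $j$ is rescaled by $s^{-2j}$, and the $\lieg_j$-component of $\varphi_a$ by $s^{2-2j}$. Hence the family extends to $s=0$ in the first case and to $s=\infty$ in the second, and the new member is $\Gr(E,\varphi)$. Since rescaling the Higgs field preserves stability, both claims follow from (M1).
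\end{proof}

\section{Borel reductions in nilpotent families}\label{secborel}

We will write Borel reductions in Pl\"ucker coordinates. Let $\widetilde G$ be the simply connected cover of $G$, and regard $N$ as a subgroup of it. Let $V_1,\dots,V_r$ be its fundamental representations, with highest weight vectors $v_i$. The map $g\mapsto([gv_i])_i$ induces a closed embedding of $G/B$ in $\prod_i\mathbb P(V_i)$. The torus element $\prod_j\alpha_j^\vee(f_j)$ multiplies $v_i$ by $f_i$. Consequently $g\mapsto(gv_i)_i$ identifies $\widetilde G/N$ with the preimage of $G/B$ in $\prod_i(V_i\smallsetminus\{0\})$.

\begin{proposition}\label{extension}
Let $(\mathbb E,\Phi)$ be a family of nilpotent $G$-Higgs bundles over a smooth connected curve $D$. Suppose that its member $\mathcal E$ at $o\in D$ is of Borel type, with every $\mu_c$ minuscule. Then, after shrinking $D$ around $o$, the family has a reduction to $(B,\lien)$ whose associated graded at $o$ is $\mathcal E$.
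\end{proposition}

\begin{proof}
The subset of $C\times D$ where $\Phi$ is regular is open and meets $C\times\{o\}$. On this subset, the Borel subalgebra containing $\Phi$ defines a section $\sigma$ of $\mathbb E/B$. Since $C\times D$ is a smooth surface and $G/B$ is projective, $\sigma$ extends to the complement of a finite set. By continuity, wherever $\sigma$ is defined it is a reduction to $(B,\lien)$, and on $C\times\{o\}$ it agrees with the reduction induced by the $T$-bundle $E_T$ of $\mathcal E$. It suffices to extend $\sigma$ across each point $p=(c,o)$, because the other points of indeterminacy are removed by shrinking $D$.

Take a small bidisc $\Omega$ centred at $p$, with coordinates $z$ on $C$ and $t$ on $D$. Trivialise $K_C$ and $\mathbb E$ on $\Omega$. After a gauge transformation depending only on $z$, the trivialisation comes from $E_T$ along $t=0$. Then
$$\Phi(z,0)=\sum_i\delta_i(z)X_i,\qquad \sigma(z,0)=([v_i])_i\quad\text{for }z\ne0.$$
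The map $\sigma$ is meromorphic and the ring $\C\{z,t\}$ is factorial. Clearing denominators and common factors, and shrinking $\Omega$, we can write $\sigma=([s_i])_i$ with holomorphic maps $s_i:\Omega\to V_i$ that have no zero outside $p$. Thus $s_i(z,0)=f_i(z)v_i$ for holomorphic functions $f_i\not\equiv0$. Put
$$\nu:=\sum_j\ord_0(f_j)\,\alpha_j^\vee.$$

We claim that $\mu_c-\nu$ is dominant. Locally on $\Omega\smallsetminus\{p\}$ we have $(s_i)_i=(gv_i)_i$ for a holomorphic map $g$ to $\widetilde G$, unique up to right multiplication by a map to $N$. The function $\Ad_{g^{-1}}\Phi$ takes values in $\lien$. Its $\lieg_1$-component $\sum_id_iX_i$ does not depend on the choice of $g$, since $N$ acts trivially on $\lien/\lieg_{\ge2}$. So the $d_i$ are holomorphic functions on $\Omega\smallsetminus\{p\}$, and by Hartogs' theorem they extend to $\Omega$. Along $t=0$ we can compute them with $g=\prod_j\alpha_j^\vee(f_j)$, which gives
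$$d_i(z,0)=\delta_i(z)\prod_jf_j(z)^{-\alpha_i(\alpha_j^\vee)}.$$
Hence $\alpha_i(\mu_c-\nu)=\ord_0d_i(z,0)\ge0$ for all $i$, as claimed.

Since $\mu_c$ is minuscule, $\nu=0$. This means that no $s_i$ vanishes at $p$. The rational section $\sigma$ is therefore holomorphic, and so regular, at $p$.
\end{proof}

\begin{example}\label{sltwo}
For $G=\SL_2(\C)$, the following nilpotent matrix shows how the reduction can degenerate at a double zero:
$$\Phi(z,t)=\begin{pmatrix}-zt&z^2\\-t^2&zt\end{pmatrix}.$$
Its kernel $\sigma=[z:t]$ is undefined at the origin, and $\nu=\mu_c=\alpha_1^\vee$.
\end{example}

\section{Hecke transformations along a root}\label{sechecke}

The matrix in Example \ref{sltwo} is the conjugate of $z^2X_1$ by $\exp(tz^{-1}Y)$, where $Y$ is a negative root vector. To imitate it for general $G$, we need a root for which this conjugation creates no pole.

\begin{lemma}\label{root}
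Let $\mu$ be a dominant coweight that is not minuscule. Then there is $\alpha\in\Delta^+$ such that, for $Y\in\lieg_{-\alpha}$,
$$\ad(Y)^lX_i=0\qquad\text{whenever }l>\alpha_i(\mu).$$
\end{lemma}

\begin{proof}
We first recall why some positive root is at least $2$ on $\mu$. Write $\mu=\mu'+\beta_1^\vee+\dots+\beta_k^\vee$ with $\mu'$ dominant, $\beta_j\in\Delta^+$ and $k\ge1$ minimal. If $\beta_1(\beta_j^\vee)<0$ for some $j$, then $\beta_1^\vee+\beta_j^\vee$ is a positive coroot, contradicting minimality. Hence $\beta_1(\mu)\ge\beta_1(\beta_1^\vee)=2$.

It follows that
$$m:=\max_{\beta\in\Delta^+}\frac{\beta(\mu)-1}{\hgt(\beta)}$$
is positive. Let $\alpha$ attain this maximum. The linear function $L(\beta):=\beta(\mu)-m\hgt(\beta)$ is at most $1$ on $\Delta^+\cup\{0\}$, and $L(\alpha)=1$. Suppose that $\ad(Y)^lX_i\ne0$ with $l\ge1$. Then $l\alpha-\alpha_i$ is a root or zero, and its height is non-negative, so it lies in $\Delta^+\cup\{0\}$. Therefore
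$$1\ge L(l\alpha-\alpha_i)=l-\alpha_i(\mu)+m>l-\alpha_i(\mu).$$
The right-hand side is an integer, so $l\le\alpha_i(\mu)$.
\end{proof}

The transformation below is a point on a Hecke curve of the kind used in \cite[Section 5]{Gon}. We represent it by a loop in $N^-$, so that its stability and its limit both come from Lemma \ref{limits}.

\begin{proposition}\label{wobbly}
Let $\mathcal E=(E,\varphi)$ be a smooth fixed point of Borel type, and suppose that $\mu_c$ is not minuscule for some $c\in C$. Then $W^+_{\mathcal E}$ contains a nilpotent point different from $\mathcal E$.
\end{proposition}

\begin{proof}
Choose a Zariski neighbourhood $U$ of $c$, trivialisations of $E_T$ and $K_C$ over $U$, and a regular function $z$ on $U$ with divisor $c$. On $U$ the Higgs field is $\varphi_U=\sum_i\delta_iX_i$. Let $\alpha$ be given by Lemma \ref{root} for $\mu_c$, take $0\ne Y\in\lieg_{-\alpha}$, and set
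$$u:=\exp(z^{-1}Y):U\smallsetminus\{c\}\to N^-.$$
By the lemma, only terms with $l\le\ord_c\delta_i$ occur in
$$\varphi'_U:=\Ad_u\varphi_U=\sum_i\sum_{l\ge0}\frac{\delta_i}{l!\,z^l}\ad(Y)^lX_i,$$
so $\varphi'_U$ has no pole at $c$. Gluing $(U\times G,\varphi'_U)$ to $(E,\varphi)|_{C\smallsetminus\{c\}}$ by $u$ gives a nilpotent Higgs bundle $(E',\varphi')$.

The loop $u$ takes values in $N^-$, and the terms with $l\ge1$ lie in $\lieg_{\le0}$. Hence $(E',\varphi')$ has a reduction to $(B^-,\lieg_{\le1})$ with associated graded $\mathcal E$. By Lemma \ref{limits} it is stable and belongs to $W^+_{\mathcal E}$.

Suppose that it were isomorphic to $\mathcal E$. Then there would be a morphism $g:U\to G$ with $\Ad_{gu}\varphi_U=\varphi_U$. By \eqref{centraliser}, $gu$ takes values in $Z(G)N$ at general points of $U$. Let $v$ be a highest weight vector in the irreducible representation of $G$ whose highest weight $2\rho$ is the sum of the positive roots. The group $Z(G)N$ fixes $v$, so
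$$g^{-1}v=uv=v+z^{-1}Yv+\tfrac12z^{-2}Y^2v+\cdots.$$
Here $Yv\neq0$ because $2\rho(\alpha^\vee)>0$. The right-hand side thus has a pole at $c$, while the left-hand side does not. This is a contradiction.
\end{proof}

\section{Classification of the very stable points of Borel type}\label{secclass}

\begin{theorem}[Gonz\'alez]\label{main}
Let $G$ be a connected semisimple complex group. A smooth fixed point $\mathcal E\in\M$ of Borel type is very stable if and only if $\mu_c$ is minuscule for every $c\in C$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{wobbly}. Suppose that it holds, and let $(E',\varphi')\in W^+_{\mathcal E}$ be nilpotent. Its orbit map extends to a morphism $\C\to\M$ sending $0$ to $\mathcal E$. Pull back the neighbourhood of (M2) along this morphism. We obtain a smooth connected curve $D$, an \'etale map $\lambda:D\to\C$ vanishing at a single point $o$, and a nilpotent family over $D$. Its member at $o$ is $\mathcal E$, and its member at $y\ne o$ is isomorphic to $(E',\lambda(y)\varphi')$.

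After shrinking $D$, Proposition \ref{extension} gives a reduction of this family to $(B,\lien)$ whose associated graded at $o$ is $\mathcal E$. Shrinking again, we may assume by (M1) that the associated graded family is stable and defines a morphism $\gamma:D\to\M$.

Regularity is an open condition on $C\times D$, so $\varphi'$ is generically regular. Hence $(E',\varphi')$ has only one reduction to $(B,\lien)$, and this is also the only one for each nonzero multiple of $\varphi'$. By \eqref{scaling} we get $\gamma(y)=\Gr(E',\varphi')$ for all $y\ne o$. Thus $\gamma$ is constant and $\Gr(E',\varphi')=\gamma(o)=\mathcal E$. Lemma \ref{limits} now gives
$$\lim_{\lambda\to\infty}(E',\lambda\varphi')=\mathcal E=\lim_{\lambda\to0}(E',\lambda\varphi'),$$
and $(E',\varphi')=\mathcal E$ by Lemma \ref{noloops}.
\end{proof}

\begin{example}
In type $A_{n-1}$ the minuscule coweights are $0$ and the $\omega_i^\vee$. For $\SL_n(\C)$ and $\mathrm{PGL}_n(\C)$, the condition therefore says that the product $\delta_1\cdots\delta_{n-1}$ has only simple zeros, as in \cite[Theorem 4.16]{HH}. In types $E_8$, $F_4$ and $G_2$ the only minuscule coweight is $0$, and the condition says that $\varphi$ is regular at every point of $C$.
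\end{example}

\end{document}
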